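\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\T{\mathrm{T}}
\def\Id{\mathrm{Id}}
\def\di{\mathrm{d}}
\def\tr{\mathrm{tr}}
\def\vol{\mathrm{vol}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\let\<\langle
\let\>\rangle

\begin{document}

\title[A short proof of the triple product theorem]{A short proof of the triple product theorem for conformal product structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Moroianu and Pilca: under any one of six additional assumptions, a compact reducible Riemannian manifold of dimension at least $3$ carrying a conformal product structure with non-zero Lee form is a triple product, \emph{i.e.} its metric has the local form $e^{2f}g_1+g_2+g_3$, with $f$ depending on the first two factors only. The proof uses the volume form of a Weyl-parallel distribution, and is the same for all ranks.
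\end{abstract}

\maketitle

\section{Introduction}

The notion of conformal product structure is due to Belgun and Moroianu \cite{bm2011}. On a Riemannian manifold $(M,g)$, a \emph{Weyl connection} is a torsion-free connection $D$ with $Dg=-2\theta\otimes g$ for some $1$-form $\theta$, its \emph{Lee form}. It defines a \emph{conformal product structure} when its holonomy is reducible.

One would like to know which compact manifolds with special holonomy admit such a structure with $\theta\not\equiv0$. K\"ahler metrics were treated in \cite{mpK}, Einstein metrics in \cite{mpE}, and metrics of constant curvature in \cite{j2026}. For reducible metrics, Moroianu and Pilca conjectured in \cite{mp} that $(M,g)$ must be conformally flat or a \emph{triple product} (Definition~\ref{deftp} below). The case where $\theta$ is exact had been settled in \cite{m2019}, and the case where $\theta$ is closed but not exact in \cite{bfm2023}.

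The reducibility of $D$ and of the Levi-Civita connection $\nabla$ is encoded by two orthogonal involutions $S,P\neq\pm\Id$ of $\T M$, with $DS=0$ and $\nabla P=0$. The following conditions are considered in \cite{mp}:
\begin{enumerate}[label=(\roman*)]
\item $S\theta=\varepsilon\theta$, with $\varepsilon\in\{-1,1\}$;
\item $\delta(S\theta)=\varepsilon\,\delta\theta$, with $\varepsilon\in\{-1,1\}$;
\item $SP=PS$;
\item $\tr(SP)$ is constant;
\item $\delta(S\theta)=0$;
\item $\tr(P)=0$.
\end{enumerate}
The aim of this note is to give a simpler proof of the main result of that paper:

\begin{thm}[{\cite[Thm.~1.3]{mp}}]\label{mainthm}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge3$, and $D$ a Weyl connection with Lee form $\theta\not\equiv0$. If $\nabla$ and $D$ have reducible holonomy and one of the conditions (i)--(vi) holds, then $(M,g)$ is a triple product.
\end{thm}

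The original proof rests on an integral formula, obtained by letting the curvature act on $S$, taking traces of Kulkarni--Nomizu products, and converting the resulting traces of $\nabla\theta$ into divergences. When a $D$-parallel distribution has rank $1$ the formula degenerates, and a separate argument is needed, involving the Ricci tensor and two uses of the maximum principle.

We keep the integral formula and simplify both its derivation and its use. Instead of $S$, we work with the volume form $\omega$ of one $D$-parallel distribution. The formula then says that $\omega$ and its image under $P$ have the same Hodge energy. This follows from the fact that the Laplacian of a Riemannian product preserves bidegree, and no derivative of $\theta$ has to be computed. Next, we consider the open set $U$ where no eigenspace of $S$ lies in an eigenspace of $P$. The integral formula makes one component of $\theta$ vanish on $U$, and differentiating $\omega$ once more makes the other vanish too. It follows that $U$ is empty, with no distinction between ranks.

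Several ingredients come from earlier work. The form $\omega$ is the weightless volume form of \cite[Rem.~5.2]{bm2011}. The bidegree of forms on a product was exploited for twistor forms in \cite{ms2008}, and twistor forms enter the treatment of the exact case in \cite{m2019}. The reduction to an inclusion of eigenspaces, the integral formula itself, the sign of its coefficients and the way (i)--(vi) are used are all from \cite{mp}. An equation of the type \eqref{riccati} below is evaluated at a maximum in the rank $1$ arguments of \cite[\S6]{mp} and \cite{j2026}. We use no result of these papers.

The note is organized as follows. Section 2 introduces $\omega$ and $U$, Section 3 contains the local criterion for triple products, and Section 4 the integral formula. Theorem~\ref{mainthm} is proved in Section 5, which ends with an example showing that the extra assumption cannot simply be omitted.

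\section{Definitions and notation}

We write $g=\<\cdot,\cdot\>$ and use the metric to identify vectors with $1$-forms and multivectors with forms. A Weyl connection is expressed through its Lee form by the conformal Koszul formula \cite{g1995}:
\begin{equation}\label{ko}
D_XY=\nabla_XY+\theta(X)Y+\theta(Y)X-\<X,Y\>\theta.
\end{equation}
The following is assumed from now on.

\begin{hypothesis}\label{hypo}
The manifold $(M,g)$ is compact, connected and of dimension $n\geq 3$, the Weyl connection $D$ has Lee form $\theta\not\equiv0$, and $S,P\ne\pm\Id$ are orthogonal involutions of $\T M$ with $DS=0$ and $\nabla P=0$.
\end{hypothesis}

Let $T_\pm$ be the $\pm1$-eigenbundles of $S$, and $E_\pm$ those of $P$. All four are integrable, being parallel for a torsion-free connection. By the local de Rham theorem, $(M,g)$ is locally a Riemannian product with factors tangent to $E_+$ and $E_-$. We denote by $p$ and $q$ the ranks of $T_+$ and $T_-$, by $\theta_\pm$ the components of $\theta$ in $T_\pm$, and by $t$ the constant $\tr(P)$.

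Choose local orthonormal frames $\{\xi_i\}$ of $T_+$ and $\{\eta_j\}$ of $T_-$, let $\{e_k\}$ be their union, and put
$$\omega:=\xi_1\wedge\dots\wedge\xi_p,$$
which is well defined up to sign. The operator $P_*:=\sum_kPe_k\wedge(e_k\ip\cdot)$ on forms is symmetric and $\nabla$-parallel. We define
\begin{equation}\label{sigmatau}
\begin{split}
\sigma&:=P_*\omega=\sum_{i=1}^pP\xi_i\wedge(\xi_i\ip\omega),\\
\tau&:=t\omega-\sigma=\sum_{k=1}^nPe_k\ip(e_k\wedge\omega)=\sum_{j=1}^qP\eta_j\ip(\eta_j\wedge\omega).
\end{split}
\end{equation}
The function $u:=\<\sigma,\omega\>$ is globally defined, and
$$u=\sum_{i=1}^p\<P\xi_i,\xi_i\>,\qquad t-u=\<\tau,\omega\>=\sum_{j=1}^q\<P\eta_j,\eta_j\>,\qquad \tr(SP)=2u-t.$$
Since $P$ is orthogonal, at every point we have
\begin{equation}\label{incl}
u=\pm p\iff T_+\subseteq E_\pm,\qquad\qquad t-u=\pm q\iff T_-\subseteq E_\pm.
\end{equation}
The points where none of these four inclusions holds thus form the open set
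$$U:=\{x\in M\ |\ u(x)\notin\{p,\,-p,\,t-q,\,t+q\}\}.$$

\begin{lemma}\label{lemomega}
For every $X\in\T M$,
\begin{equation}\label{nablaomega}
\nabla_X\omega=\theta\wedge(X\ip\omega)-X\wedge(\theta\ip\omega)=\theta\ip(X\wedge\omega)-X\ip(\theta\wedge\omega),
\end{equation}
\begin{equation}\label{du}
\<X,\di u\>=2\<\nabla_X\omega,\sigma\>.
\end{equation}
In particular $\<\theta,\di u\>=0$, and $\di u$ vanishes wherever $\theta$ does.
\end{lemma}

\begin{proof}
By \eqref{ko}, $D_X-\theta(X)\Id=\nabla_X+A_X$, where $A_XY:=\theta(Y)X-\<X,Y\>\theta$ is skew-symmetric. This connection is therefore metric. It preserves $T_+$, so $\omega$ is parallel for it. As $A_X$ acts on forms by $X\wedge(\theta\ip\cdot)-\theta\wedge(X\ip\cdot)$, we obtain the first equality in \eqref{nablaomega}. The second one follows from the Leibniz rule for the interior product. Differentiating $u=\<P_*\omega,\omega\>$ gives \eqref{du}. Finally, \eqref{nablaomega} shows that $\nabla_\theta\omega=0$, and that $\nabla\omega=0$ at the zeros of $\theta$.
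\end{proof}

\section{Triple products}

\begin{defn}[cf. {\cite[Def.~3.2]{mp}}]\label{deftp}
We call $(M,g)$ a \emph{triple product} if $\T M$ is the orthogonal sum of three non-zero distributions which, near each point, are tangent to the factors of a product $M_1\times M_2\times M_3$ on which $g=e^{2f}g_1+g_2+g_3$. Here $g_i$ is a metric on $M_i$ and $f\in C^\infty(M_1\times M_2)$.
\end{defn}

The next criterion corresponds to \cite[Prop.~3.4]{mp}.

\begin{prop}\label{proptriple}
If one of the four inclusions in \eqref{incl} holds on all of $M$, then $(M,g)$ is a triple product.
\end{prop}

\begin{proof}
We may choose the signs of $S$ and $P$ so that $T_+\subseteq E_+$. With $K:=E_+\cap T_-$, we then have $E_+=T_+\oplus K$ and $T_-=K\oplus E_-$. For $Z\in\Gamma(T_+)$ and $W\in\Gamma(T_-)$, Equation \eqref{ko} gives
\begin{equation}\label{second}
\<\nabla_XZ,W\>=\<X,Z\>\theta(W)-\<X,W\>\theta(Z),\qquad\forall X\in\T M.
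\end{equation}
If $W\in \Gamma(E_-)$, the left-hand side is zero, since $E_+$ is parallel. Taking $X=Z$ and $X=W$, we see that $\theta$ vanishes on $E_-$ and on $T_+$. In particular $K\ne0$, and \eqref{second} shows that $T_+$ is $\nabla$-parallel in the directions of $E_-$.

Write $(M,g)$ locally as $(N,h)\times(M_3,g_3)$, with $\T N=E_+$ and $\T M_3=E_-$. Parallel transport along $\{x\}\times M_3$ is the identity on $\T_xN$, so $T_+$ and $K$ come from distributions on $N$. These are complementary and integrable, whence locally $N=M_1\times M_2$, with $\T M_1=T_+$ and $\T M_2=K$. Let $Z,Z'$ be lifts of vector fields on $M_1$, and $W,W'$ lifts of vector fields on $M_2$. Then $D_WZ=D_ZW\in T_+\cap T_-=0$, so $Dg=-2\theta\otimes g$ and $\theta(Z)=0$ yield
$$Z\<W,W'\>=0,\qquad W\<Z,Z'\>=-2\theta(W)\<Z,Z'\>.$$
Thus $h|_K$ is a metric $g_2$ on $M_2$, and the conformal class of $h|_{T_+}$ is constant along $M_2$. This means that $h=e^{2f}g_1+g_2$, as required.
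\end{proof}

\section{An integral formula}

The following is equivalent to the integrated form of \cite[Prop.~4.1]{mp}. Integrals are taken with respect to the Riemannian measure $\vol^g$.

\begin{prop}\label{propint}
Under Hypothesis~\ref{hypo},
\begin{equation}\label{integral}
\int_M\Big((p^2-\|\sigma\|^2)\|\theta_-\|^2+(q^2-\|\tau\|^2)\|\theta_+\|^2\Big)\vol^g=-t\int_M\<\theta_+,\di u\>\vol^g.
\end{equation}
\end{prop}

\begin{proof}
After passing to a double cover if necessary, $\omega$ is globally defined. Extend $P$ to an automorphism $\hat P$ of the exterior algebra. This is a parallel isometry, equal to $(-1)^b$ on $\Lambda^aE_+\otimes\Lambda^bE_-$. On a local Riemannian product, the Hodge Laplacian is the sum of the Laplacians of the factors. It therefore preserves the bidegree $(a,b)$ and commutes with $\hat P$. Hence $\<\Delta\omega,\omega\>=\<\Delta\hat P\omega,\hat P\omega\>$, and by integration
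\begin{equation}\label{energy}
\int_M\big(\|\di\omega\|^2+\|\delta\omega\|^2\big)\vol^g=\int_M\big(\|\di\hat P\omega\|^2+\|\delta\hat P\omega\|^2\big)\vol^g.
\end{equation}
It remains to evaluate the two integrands. As $P$ is symmetric, $\sum_kPe_k\wedge e_k=0$, so the two expressions in \eqref{nablaomega} give respectively
$$\hat P\di\hat P\omega=\sum_kPe_k\wedge\nabla_{e_k}\omega=-\theta\wedge\sigma,\qquad
\hat P\delta\hat P\omega=-\sum_kPe_k\ip\nabla_{e_k}\omega=\theta\ip\tau.$$
The same computation with $\Id$ in place of $P$ gives $\di\omega=-p\,\theta\wedge\omega$ and $\delta\omega=q\,\theta\ip\omega$. The left integrand in \eqref{energy} is thus $p^2\|\theta_-\|^2+q^2\|\theta_+\|^2$.

For the right one, take $X=\theta_+$ in \eqref{nablaomega}. Since $\theta_+\ip\omega=\theta\ip\omega$ and $\theta_+\wedge\omega=0$, we get $\theta\wedge(\theta\ip\omega)=\|\theta_+\|^2\omega+\nabla_{\theta_+}\omega$. Together with $\tau=t\omega-\sigma$ and \eqref{du}, this yields
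\begin{align*}
\|\theta\wedge\sigma\|^2+\|\theta\ip\tau\|^2
&=\|\theta\|^2\|\sigma\|^2+t^2\|\theta_+\|^2-2t\<\theta\wedge(\theta\ip\omega),\sigma\>\\
&=\|\theta\|^2\|\sigma\|^2+(t^2-2tu)\|\theta_+\|^2-t\<\theta_+,\di u\>\\
&=\|\sigma\|^2\|\theta_-\|^2+\|\tau\|^2\|\theta_+\|^2-t\<\theta_+,\di u\>.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor}
If $q\ge2$ and one of the conditions (i)--(vi) holds, then $\theta_+=0$ on $U$.
\end{corollary}

\begin{proof}
We first check that the right-hand side of \eqref{integral} is zero. Condition (i) implies (ii), and (iii) implies (iv) because $SP$ is then an involution. Under (iv) we have $\di u=0$, and under (vi) $t=0$. Under (ii) or (v), one of the forms $\theta_+$, $\theta_-$, $S\theta$ is co-closed, hence $L^2$-orthogonal to $\di u$. This suffices, since $\<\theta,\di u\>=0$ gives
$$\<\theta_+,\di u\>=-\<\theta_-,\di u\>=\tfrac12\<S\theta,\di u\>.$$

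By \eqref{sigmatau}, $\sigma$ is a sum of $p$ forms of norm at most $1$, and $\tau$ is a sum of $q$ such forms. Both terms on the left of \eqref{integral} are therefore non-negative, and so vanish identically.

At a point where $\theta_+\ne0$ we thus have $\|\tau\|=q$, which forces the $q$ summands of $\tau$ to be one and the same unit form. The $j$-th summand lies in $\Lambda^p(T_+\oplus\mathbb R\eta_j)$, and as $q\ge2$, the intersection of these spaces is $\Lambda^pT_+=\mathbb R\omega$. Hence $\tau=\pm q\omega$ and $t-u=\pm q$, so the point is not in $U$.
\end{proof}

\section{Conformal product structures on compact reducible manifolds}

We now deal with the other component of the Lee form.

\begin{lemma}\label{lemvanish}
If $\theta_+=0$ on $U$, then $\theta=0$ on $U$.
\end{lemma}

\begin{proof}
On $U$ we have $\theta\ip\omega=0$, so \eqref{nablaomega} reads $\nabla_Y\omega=\theta\wedge(Y\ip\omega)$. Differentiating again,
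$$\nabla^2_{X,Y}\omega=\nabla_X\theta\wedge(Y\ip\omega)+\theta(Y)\,\theta\wedge(X\ip\omega).$$
We contract with $\theta$ and skew-symmetrize in $X,Y$. With $R$ the curvature of $\nabla$, this gives
$$\theta\ip R_{X,Y}\omega=\big(\beta(X)Y-\beta(Y)X\big)\ip\omega,\qquad\text{where }\ \beta:=\tfrac12\di\|\theta\|^2-\|\theta\|^2\theta.$$
For $X\in E_+$ and $Y\in E_-$ we have $R_{X,Y}=0$, so $\beta(X)Y-\beta(Y)X$ is orthogonal to $T_+$. Equivalently,
$$\beta\wedge Z\in\Lambda^2E_+\oplus\Lambda^2E_-,\qquad\forall Z\in T_+.$$

Suppose that $\beta\notin T_+$ at some point of $U$. For each non-zero $Z\in T_+$ at this point, the $2$-form $\beta\wedge Z$ has rank $2$. Its rank is the sum of the ranks of its two components, so it lies in a single summand $\Lambda^2E_\varepsilon$, and then $\beta,Z\in E_\varepsilon$. The sign $\varepsilon$ is determined by $\beta$, so $T_+\subseteq E_\varepsilon$, contrary to the definition of $U$. Therefore $\beta\in T_+$ on $U$. Since $\theta\in T_-$ there, we get $\<\beta,\theta\>=0$, that is,
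\begin{equation}\label{riccati}
\<\theta,\di\|\theta\|^2\>=2\|\theta\|^4\qquad\text{on }U.
\end{equation}

The set $U$ is a union of level sets of $u$. Each of them is compact, and is invariant under the flow of $\theta$ because $\<\theta,\di u\>=0$. At a maximum point of $\|\theta\|^2$ on such a level set, the left-hand side of \eqref{riccati} vanishes. Hence the maximum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The conditions (i)--(vi) are preserved when $S$ is replaced by $-S$, so as $n\ge3$ we may assume that $q\ge2$. By Corollary~\ref{cor} and Lemma~\ref{lemvanish}, $\theta$ vanishes on $U$. Thus $U\ne M$, and $\di u=0$ on $U$ by Lemma~\ref{lemomega}.

The open set $\{\di u\ne0\}$ is then contained in $M\setminus U$, where $u$ takes at most four values, so it is empty. Hence $u$ is constant, and since $U\neq M$, its value is one of $\pm p$, $t\pm q$. By \eqref{incl}, one of the four inclusions holds on all of $M$, and Proposition~\ref{proptriple} applies.
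\end{proof}

\begin{remark}
The conditions (i)--(vi) served only to ensure that the right-hand side of \eqref{integral} is non-positive. They can therefore be replaced in Theorem~\ref{mainthm} by the single inequality
$$\tr(P)\int_M\<S\theta,\di(\tr(SP))\>\vol^g\ge0.$$
\end{remark}

\begin{remark}
Some assumption is needed, even if $g$ is not conformally flat. Give $\mathbb S^2$ a rotationally symmetric metric of non-constant curvature. Rotating a non-zero Killing field by a right angle gives a vector field $V$ with $\nabla V=a\,\Id$, for some function $a\not\equiv0$. Scale $V$ so that $\|V\|<1$. On the Riemannian product $\mathbb S^2\times\mathbb S^1$, with arc length $s$ on the circle, set
$$w:=\sqrt{1-\|V\|^2},\qquad \xi:=V+w\,\partial_s,\qquad\theta:=-\frac aw\,\di s.$$
Then $\nabla_X\xi=aX+\<X,\xi\>\theta$ and $\theta(\xi)=-a$, so $D_X\xi=\theta(X)\xi$ by \eqref{ko}, and $D$ is reducible. (The leaves of $\xi^\perp$ are totally umbilical surfaces of the kind described in \cite{sv2012}.)

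The product of a surface of non-constant curvature with a circle is not conformally flat. Nor is this manifold a triple product: the third distribution would be a parallel line field, hence equal to $\T\mathbb S^1$, and the first would then give a line field on $\mathbb S^2$. So \cite[Conj.~1.2]{mp} fails when triple products are understood, as in Definition~\ref{deftp}, with three globally defined non-zero distributions. The example does not contradict a purely local reading of the conjecture.
\end{remark}

\begin{thebibliography}{10}

\bibitem{bfm2023} F. Belgun, B. Flamencourt, A. Moroianu, {\sl Weyl structures with special holonomy on compact conformal manifolds}. arXiv:2305.06637 (2023).

\bibitem{bm2011} F. Belgun, A. Moroianu, {\sl Weyl-parallel forms, conformal products and Einstein-Weyl manifolds}. Asian J. Math. {\bf 15}, 499--520 (2011).

\bibitem{g1995} P. Gauduchon, {\sl Structures de Weyl-Einstein, espaces de twisteurs et vari\'et\'es de type $S^1\times S^3$}. J. Reine Angew. Math. {\bf 469}, 1--50 (1995).

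\bibitem{j2026} X. Jiang, {\sl Conformal product structures on compact manifolds with constant sectional curvature}. arXiv:2605.19818 (2026).

\bibitem{m2019} A. Moroianu, {\sl Conformally related Riemannian metrics with non-generic holonomy}. J. Reine Angew. Math. {\bf 755}, 279--292 (2019).

\bibitem{mpK} A. Moroianu, M. Pilca, {\sl Conformal product structures on compact K\"ahler manifolds}. Adv. Math. {\bf 467}, article 110181 (2025).

\bibitem{mpE} A. Moroianu, M. Pilca, {\sl Conformal product structures on compact Einstein manifolds}. arXiv:2504.07886 (2025).

\bibitem{mp} A. Moroianu, M. Pilca, {\sl Reducible Riemannian manifolds with conformal product structures}. arXiv:2505.19132 (2025).

\bibitem{ms2008} A. Moroianu, U. Semmelmann, {\sl Twistor forms on Riemannian products}. J. Geom. Phys. {\bf 58}, 1343--1345 (2008).

\bibitem{sv2012} R. Souam, J. Van der Veken, {\sl Totally umbilical hypersurfaces of manifolds admitting a unit Killing field}. Trans. Amer. Math. Soc. {\bf 364}, 3609--3626 (2012).

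\end{thebibliography}

\end{document}
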